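\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\title{The free energy of noncommutative scalar field theory in $2+1$
dimensions at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct the self-dual Grosse--Wulkenhaar model in $2+1$ dimensions at
finite temperature, for every positive coupling and every mass. The thermal
measure, the excitation spectrum and the free energy converge when the
ultraviolet cutoff is removed. For the free energy divided by $\theta^2$, the
convergence is uniform as the noncommutativity parameter $\theta$ grows. The
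renormalized perturbation series is asymptotic to all orders, with the same
uniformity, and becomes planar in the thermodynamic limit. At any coupling, we
find the two leading terms of the free energy at high temperature.
\end{abstract}

\section{Introduction}

Field theories on Moyal space appear in string theory and in effective
descriptions of planar systems in strong magnetic fields~\cite{DN}. Their
renormalization is obstructed by UV/IR mixing~\cite{MSV}, which Grosse and
Wulkenhaar (GW) cured by adding a harmonic potential to the action~\cite{GW}.

When all coordinates are noncommutative, much is known about the self-dual
($\Omega=1$) GW model beyond perturbation theory. Its planar sector has been
solved in two and four dimensions~\cite{planar}. The two-dimensional model was
constructed by Wang~\cite{Wang} with the loop vertex expansion. Song, Weber and
Wulkenhaar~\cite{SWW} obtained, at any coupling, an invariant measure for its
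Langevin equation.

Thermodynamics requires a commutative time, and less is known in that
situation. Renormalizability with commuting directions was established order by
order in~\cite{WW,GV}. Fosco and Silva~\cite{FS} studied the real quartic model
in $2+1$ dimensions at finite temperature. They computed the ideal gas term,
the first-order correction and the ring diagrams. From these they argued that
the system has a finite volume fixed by $\theta$, and that planar graphs
dominate at large $\theta$. The closest non-perturbative results that we know in
three dimensions concern other models: the commutative $\phi^4_3$ theory in a
harmonic potential~\cite{DFT}, and local solutions of the $\phi^4_3$ equation
with operator-valued noise~\cite{CHP}.

Here we treat the self-dual model of~\cite{FS} non-perturbatively. We prove
that, at any coupling $\lambda>0$, it has a continuum limit with a discrete
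spectrum and a finite thermal free energy $F$. We also prove that $F/\theta^2$
stays bounded as $\theta\to\infty$, and is given in that limit by the planar
graphs to all orders. Finally, for every $\varepsilon>0$ and as $T\to\infty$,
\begin{equation}\label{eq:high}
F=-\frac{3\zeta(5)}{4}\,\theta^2T^5-\frac{\pi^3}{11520}\,\lambda\,\theta^2T^4
+O\big(\theta^2T^{4-\frac1{16}+\varepsilon}\big)\,.
\end{equation}
The second term corrects the behavior $\lambda\theta T^2$ stated in~\cite{FS}.

The proof has two steps. We first bound the field in operator norm, uniformly
in $\theta$, while allowing the loss of an arbitrarily small power of the
cutoff $\Lambda$. We then freeze the modes below a small power of $\Lambda$. The
other modes are weakly coupled, and a finite number of Feynman graphs is enough
to compare the cutoffs $\Lambda$ and $2\Lambda$. This gains almost a full power
of $\Lambda$, which outweighs the loss.

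Several ingredients are adapted from earlier work: the decomposition of Da
Prato and Debussche~\cite{DPD}, used on Moyal space in~\cite{SWW}; the
combination of regularity estimates with a maximum principle, due to Moinat and
Weber~\cite{MW}; stochastic estimates through a Poincar\'e
inequality~\cite{LOTT}; self-improving bounds with small losses~\cite{EKY};
finite-order expansions with a controlled remainder~\cite{Ben}; and multiscale
power counting~\cite{GW,Riv}.

Section~\ref{sec:free} contains the precise statements and their derivation,
and section~\ref{sec:concl} our conclusions. The estimates on Gaussian fields
and on Feynman graphs are proved in the Appendix.

\section{Non-perturbative calculation of the free energy}\label{sec:free}

\subsection{General considerations}

With a cutoff, we shall deal with Hamiltonians for finitely many coordinates of
mass $N$ in a confining polynomial potential. For $\beta=1/T$, we define
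\[
\cF(T)=-T\ln\Tr e^{-\beta H}\,,\qquad F(T)=\cF(T)-\cF(0)\le0\,.
\]
Since $\cF(0)$ is the ground state energy, $F$ is the thermal part of the free
energy.

Let $H=H_0+V$ with $H_0$ quadratic, and let $S_I=\int_0^\beta V\,d\tau$. The
Feynman--Kac formula gives $\cF=\cF_0-T\ln\langle e^{-S_I}\rangle_0$, where the
average is over Gaussian periodic paths. Jensen's inequality then yields
\begin{equation}\label{eq:bog}
\langle V\rangle\le\cF-\cF_0\le\langle V\rangle_0\,.
\end{equation}
We shall also use that any coordinate $q$ satisfies
\begin{equation}\label{eq:sum}
\big\langle(q(\tau+s)-q(\tau))^2\big\rangle\le|s|/N\,.
\end{equation}
Indeed, $\langle q(s)q(0)\rangle$ is convex on $[0,\beta]$ by its spectral
representation, and its slope at $s=0^+$ is $-1/(2N)$ by the
Thomas--Reiche--Kuhn sum rule.

\subsection{The model}

We consider the GW action with interaction $\frac{\lambda}{4!}\phi^{\star4}$ and
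$\Omega=1$, in the conventions of~\cite{FS}. In the matrix base the Moyal
product is the matrix product, and $\int d^2x=2\pi\theta\Tr$. Put
\[
N=\frac\theta4\,,\qquad g=\frac{\lambda}{48\pi}\,,\qquad
x_a=\frac{a+\frac12}{N}\,,\qquad \omega_{ab}^2=m^2+x_a+x_b\,,
\]
where $a,b=0,1,\dots$, and let $E=\operatorname{diag}(m^2/2+x_a)$. The number
$N$ need not be an integer. For the Hermitian matrix $\Phi=\sqrt{8\pi}\,\phi$,
the action is
\begin{equation}\label{eq:S}
S=N\int_0^\beta d\tau\,\Tr\Big[\frac12\dot\Phi^2+E\Phi^2+\frac g4\Phi^4
-\frac12\big(g\delta_1-g^2\delta_2\big)\Phi^2\Big]\,.
\end{equation}
The cutoff keeps the indices with $x_a\le\Lambda^2$. We denote the resulting
Hamiltonian and free energies by $H_\Lambda$, $\cF_\Lambda$ and $F_\Lambda$.

Only the mass is renormalized. With the tadpole
$\varrho_a=N^{-1}\sum_b(2\omega_{ab})^{-1}$, we take
$\delta_1=2\varrho_0+\kappa$ and
\begin{equation}\label{eq:ct}
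\delta_2=\frac1{N^2}\sum_{c,d}
\frac{1}{4\,\omega_{0c}\omega_{cd}\omega_{d0}\,(\omega_{0c}+\omega_{cd}+\omega_{d0})}
+\frac1N\sum_c\frac{\varrho_c-\varrho_0}{2\,\omega_{0c}^3}\,.
\end{equation}
Neither counterterm depends on $T$. We use units in which $m=1$. The real
constant $\kappa$ is arbitrary, so for $g>0$ the squared mass $1-g\kappa$ can
have any value, including zero and negative ones.

Write $L=\ln\Lambda$ and $\ell(u)=-\ln(1-e^{-u})$. The thermal part of the
tadpole is $n_a=N^{-1}\sum_b[\omega_{ab}(e^{\beta\omega_{ab}}-1)]^{-1}$.
Comparison of sums with integrals gives
\begin{equation}\label{eq:tad}
0\le\varrho_0-\varrho_a\le\sqrt{x_a}\,,\qquad
n_a\le2T\,\ell\big(\beta\sqrt{m^2+x_a}\big)\,,\qquad \delta_2=O(L)\,.
\end{equation}

We can now state the results. Fix any $A\ge1$, and assume $0\le g\le A$,
$|\kappa|\le A$ and $N\ge1/A$. Constants, including those implied by $\lesssim$
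and $O(\cdot)$, may depend on $A$, on small exponents such as $\varepsilon$, and
on the order of an expansion. They never depend on $N$ or $\Lambda$, and
$\Lambda$ is always taken large.

\medskip\noindent
{\bf (A) Continuum limit.} {\it The limit $F=\lim_{\Lambda\to\infty}F_\Lambda$
exists at every temperature. For $T\le A$ and every $\varepsilon>0$,
\begin{equation}\label{eq:A}
|F-F_\Lambda|\lesssim N^2\Lambda^{-1+\varepsilon}\,,\qquad 0\le-F\lesssim N^2\,.
\end{equation}
At fixed $N$ and $T$, the thermal law of each finite block of the path $\Phi$
converges in total variation. The $k$-th eigenvalue of $H_\Lambda-\cF_\Lambda(0)$
has a finite limit ${\cal E}_k$, and $e^{-\beta F}=\sum_ke^{-\beta{\cal E}_k}$.}

\medskip\noindent
{\bf (B) Thermodynamic limit.} {\it The coefficient $F_{\Lambda,k}$ of $g^k$ in
the Feynman expansion of $F_\Lambda$ has a limit $F_k$ as $\Lambda\to\infty$. For
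$T\le A$ and every $n$,
\begin{equation}\label{eq:B}
\Big|F-\sum_{k\le n}g^kF_k\Big|\lesssim N^2g^{n+1}\,.
\end{equation}
Each $f_k=\lim_{N\to\infty}F_k/N^2$ exists and is given by the planar graphs.}

\medskip\noindent
{\bf (C) High temperatures.} {\it For any fixed $g>0$ and $\kappa$,
formula~\eqref{eq:high} holds as $T\to\infty$, uniformly in $N\ge1/A$.}

\subsection{Bounds on the interacting field}\label{sec:bounds}

For $j\ge0$, let $P_j$ project on the indices with $x_a\le4^j$. Its rank is at
most $2N4^j$. For a matrix field $X$ we set
\[
X_{\le j}=P_jXP_j\,,\qquad X_0=X_{\le0}\,,\qquad X_j=X_{\le j}-X_{\le j-1}\,,
\]
and call $X_j$ the component of level $j$. There are $O(L)$ levels.

Let $\|\cdot\|$ be the operator norm, and
$\|X\|_p=(\EE\,T\int_0^\beta\|X\|^pd\tau)^{1/p}$. For deterministic $\alpha$,
we write $X\prec\alpha$ if
\[
\|X\|_p\le C_{p,\varepsilon}\,\Lambda^\varepsilon\alpha
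\qquad\text{for all }p<\infty,\ \varepsilon>0\,,
\]
uniformly in the parameters and levels. Such bounds can be multiplied, by
H\"older's inequality, and summed over levels.

We need two versions of the model, which we treat together.
\begin{itemize}
\item[(i)] The whole field is integrated and $m=1$. We then set $\Pi X=X$ and
$\varphi=0$.
\item[(ii)] The block $\Phi_{\le0}$ is frozen to a given continuous path
$\varphi\prec1$, and $m\le1$. We then set $\Pi X=X-X_{\le0}$.
\end{itemize}
For use at high temperatures, we also allow the action~\eqref{eq:S} to be
multiplied by a number $\Theta\ge1$. It equals $1$ except in
section~\ref{sec:high}.

Let $Z=\Pi Z$ be the free field of the integrated modes, and let
$\eta_a=\EE(Z^2)_{aa}-\delta_1/2$. In this subsection we assume only that the
cutoff is at most $2\Lambda$, that $0\le g\le A$ and $N\ge1/A$, and that
\begin{equation}\label{eq:hyp}
T\le A\Theta\,,\qquad|\delta_2|\lesssim L\,,\qquad
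|\eta_a|\lesssim L\,2^j\quad\text{for }x_a\le4^j\,.
\end{equation}
By~\eqref{eq:tad}, the original model satisfies these conditions when $T\le A$.

\subsubsection{The Langevin equation}

Let $KX=-\partial_\tau^2X+EX+XE$, and let $\xi$ be a Hermitian matrix white
noise in $z=(t,\tau)$. For $\Phi=\varphi+\Pi\Phi$, the Langevin equation is
\[
(\partial_t+K)\Pi\Phi=-g\,\Pi\big(\Phi^3-\delta_1\Phi+g\delta_2\Phi\big)
+\sqrt{2/(N\Theta)}\;\Pi\xi\,.
\]
This is a finite system of reaction-diffusion equations on a circle, whose
potential is a convex polynomial plus a quadratic term. Such a system has
unique global continuous solutions, depending continuously on the initial data,
and it preserves its Gibbs measure~\cite{DPZ}.

We realize $Z$ as the solution for $g=0$ with the same noise. Averaging in time
the evolution of the product of the two invariant measures gives a jointly
stationary pair $(\Phi,Z)$. All its moments are finite at finite cutoff. All
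fields below are stationary in $t$.

Let $G=(\partial_t+K)^{-1}\Pi$, and let $p_t$ be the heat kernel on the circle.
A component of level $j\ge1$ is a sum of two blocks, each with a factor
$P_j-P_{j-1}$ on one side. Hence
\begin{equation}\label{eq:G}
\|(GX)_j\|\le k_j*\|X_{\le j}\|\,,\qquad
k_j(t,\tau)=2e^{-4^{j-1}t}p_t(\tau)\,{\bf1}_{t>0}\,.
\end{equation}
This also holds for $j=0$, thanks to the mass in case (i) and to $\Pi$ in case
(ii). Moreover, $\int k_j\lesssim4^{-j}$ and $\int k_j^2\lesssim2^{-j}+T4^{-j}$.

Define
\[
W=Z^2-\tfrac12\delta_1\,,\qquad\cW h=Wh+hW+ZhZ\,,\qquad Y=G(Z^3-\delta_1Z)\,.
\]
In the Appendix we prove
\begin{equation}\label{eq:gauss}
Z_{\le j}\prec\sqrt{\frac{2^j+T}{\Theta}}\lesssim2^{j/2},\quad
W_{\le j}\prec2^j,\quad Y_j\prec2^{-j/2},\quad(\cW Y)_{\le j}\prec2^j.
\end{equation}
All other products are controlled algebraically. A factor standing between
$P_l$ and $P_{l'}$ can be truncated at level $l\vee l'=\max(l,l')$. Thus, with
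$w_k=2\|W_{\le k}\|+\|Z_{\le k}\|^2$,
\begin{align}
\|(\cW h)_{\le j}\|&\le\sum_lw_{j\vee l}\,\|h_l\|\,,\label{eq:P1}\\
\|(Zhh')_{\le j}\|&\le\sum_{l,l'}\|Z_{\le j\vee l\vee l'}\|\,\|h_l\|\,\|h'_{l'}\|\,.
\label{eq:P2}
\end{align}
The second bound holds for any ordering of the three factors.

We now write $\Phi=Z+y$ and $y=\varphi-gY+v$. Then $v=\Pi v$ solves
\begin{equation}\label{eq:v}
v=-g\,G(y^3+\cR)\,,\qquad
\cR=\cW y+Zy^2+yZy+y^2Z+g\delta_2(Z+y)\,.
\end{equation}

\subsubsection{A maximum principle}

Let $g>0$, and suppose that a stationary field $U=\Pi U$ solves
$(\partial_t+K)U=-g\,\Pi(U^3+J)$, with $U$ and $J$ continuous in $t$ in all the
norms $\|\cdot\|_p$. We claim that
\begin{equation}\label{eq:max}
\|U\|_{3p}^3\le4\,\|J\|_p\qquad(p\ge2)\,.
\end{equation}

Put $u=\|U\|$, and let $\psi$ be a unit eigenvector of $U$ with eigenvalue
$\pm u\ne0$. In case (ii) we have $P_0UP_0=0$, so that
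\[
u|P_0\psi|=|P_0U(1-P_0)\psi|\le u|(1-P_0)\psi|\,.
\]
Therefore $|P_0\psi|^2\le\frac12$, and
\begin{equation}\label{eq:coer}
\pm\langle\psi,\Pi(U^3)\psi\rangle\ge u^3/2\,.
\end{equation}
In case (i) this inequality is immediate.

Let $q=3p-2$. The semigroup $e^{-sK}$ contracts $\|\cdot\|_q$, so stationarity
and Duhamel's formula give
\[
\|U\|_q\le\|U-sg\,\Pi(U^3+J)\|_q+o(s)\qquad(s\downarrow0)\,.
\]
The right derivative of the operator norm at $U$, in a direction $X$, is the
maximum of $\pm\langle\psi,X\psi\rangle$ over the eigenvectors above. Using
\eqref{eq:coer}, $\|\Pi J\|\le2\|J\|$ and dominated convergence, we obtain
$\EE\int u^{q-1}(\frac12u^3-2\|J\|)\,d\tau\le0$. H\"older's inequality now
gives~\eqref{eq:max}.

We first apply~\eqref{eq:max} to $U=v$. Here $J=y^3+\cR-v^3$ is at most
quadratic in $v$, with coefficients $\prec\Lambda^{3/2}$. Since the moments of
$v$ are finite, we get the rough bound $v\prec\Lambda^2$.

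To improve it, suppose that $v\prec\alpha$ and $v_j\prec D2^{-j}$, where $\alpha$
and $D\ge\alpha^2$ are fixed positive powers of $\Lambda$. Then
$y_l\prec\min\{\alpha,(\alpha D)^{1/2}2^{-l/2}\}$, and
\eqref{eq:gauss}--\eqref{eq:P2} imply
\begin{equation}\label{eq:R}
\cR_{\le j}\prec2^j\alpha+D+2^{j/2}\alpha^2+\alpha^{3/2}D^{1/2}\,.
\end{equation}
If $2^j\le\alpha$, clearly $2^jv_j\prec\alpha^2$. If $2^j>\alpha$, then
\eqref{eq:G}, \eqref{eq:v} and~\eqref{eq:R} give
\[
2^jv_j\prec\alpha^2+D/\alpha+(\alpha D)^{1/2}\lesssim\alpha^2+D/\alpha\,.
\]
We may thus replace $D$ by $\max(\alpha^2,D/\alpha)$. After finitely many such
steps, $D=\alpha^2$.

Next choose $j$ with $\alpha^{3/2}\le2^j<2\alpha^{3/2}$, and take $U=v_{\le j}$.
Both $v-U$ and $y-U$ are $\prec\alpha^{1/2}$. By~\eqref{eq:R},
\[
J=(y^3+\cR)_{\le j}-U^3\prec\alpha^{5/2}+\alpha^{11/4}\,,
\]
and~\eqref{eq:max} gives $v\prec\alpha^{11/12}$. Repeating the argument, we
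reach any prescribed positive power of $\Lambda$ in finitely many steps. Hence
\begin{equation}\label{eq:apriori}
v_j\prec2^{-j}\,,\qquad y_j\prec2^{-j/2}\,,\qquad\Phi_{\le j}\prec2^{j/2}\,.
\end{equation}
These bounds are uniform for $0\le g\le A$; for $g=0$ one simply has $v=0$.

\subsubsection{The remainder of the perturbation series}

Let $\Theta=1$, and define $\cV(\varphi)=-\ln\EE\,e^{-S_I(\varphi+Z)}$, where
$S_I$ consists of the last two terms of~\eqref{eq:S}.

Consider the class of fields with $h_j\prec2^{-j}$. The expression $G(y^3+\cR)$
is a polynomial in $g$ and $v$. By \eqref{eq:G}--\eqref{eq:P2}, each of its
multilinear coefficients maps this class into itself: before $G$ acts, the
truncation at level $j$ is $\prec2^j$.

Let $v^{(n)}$ be the Picard iterates of~\eqref{eq:v}, with $v^{(0)}=0$. They are
polynomials in $g$ with coefficients in this class. Starting
from~\eqref{eq:apriori}, induction on $n$ gives $(v-v^{(n)})_j\prec g^n2^{-j}$.
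We insert this in
\[
\partial_g\cV=N\int_0^\beta d\tau\;\EE\Tr\Big[\frac14\Phi^4
-\Big(\frac{\delta_1}2-g\delta_2\Big)\Phi^2\Big]\,.
\]
The matrices have size $O(N\Lambda^2)$, while $\Phi\prec\Lambda^{1/2}$ and
$\delta_1\prec\Lambda$. Integration in $g$ therefore yields
\begin{equation}\label{eq:taylor}
\cV(\varphi)=\sum_{k=1}^ng^k\,\cV_k(\varphi)+O\big(\beta N^2\Lambda^5g^{n+1}\big)\,.
\end{equation}
The $\cV_k$ do not depend on $g$. They are thus the Taylor coefficients at
$g=0$, that is, the sums of connected Feynman graphs. What matters for us is
that the power of $\Lambda$ in the remainder does not grow with $n$.

\subsection{Removal of the cutoff}\label{sec:cutoff}

\subsubsection{Comparison of two cutoffs}

We return to the original model, with two cutoffs $\Lambda\le\Lambda'\le2\Lambda$.
Primes will refer to $\Lambda'$. Fix $\nu>0$, and suppose that $R=2^r$ satisfies
\begin{equation}\label{eq:cond}
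\max(1,T)\,\Lambda^\nu\le R\le\Lambda/2\,,\qquad
\Phi_{\le r}\prec R^{1/2}\quad\text{for both cutoffs.}
\end{equation}
Taking $R$ as the unit of mass amounts to
\[
(N,T,m,\Lambda,g,\delta_1,\Phi)\to
\Big(NR^2,\frac TR,\frac mR,\frac\Lambda R,\frac gR,\frac{\delta_1}R,
\frac{\Phi}{\sqrt R}\Big)\,,
\]
with $\delta_2$ unchanged. We use these units for the moment and write
$\Lambda_1=\Lambda/R$. The symbols $\prec$ and $L$ still refer to $\Lambda$.

The block in~\eqref{eq:cond} is now $\varphi=\Phi_{\le0}$. Let $\rho$ and $\rho'$
be its two laws, and let $m_p$ be the larger of the two values of
$\|\varphi\|_p$. Define $\cG$ as the set of continuous paths with
\[
\Big(T\int_0^\beta\|\varphi\|^p\,d\tau\Big)^{1/p}\le4\Lambda^{1/p}m_p
\qquad\text{for }p=1,2,\dots
\]
By Markov's inequality, $\rho(\cG)$ and $\rho'(\cG)$ are at least
$1-1/(3\Lambda)$. Since $p$ can be taken arbitrarily large, the paths in $\cG$
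satisfy $\varphi\prec1$ uniformly.

For these paths we are in case (ii). Conditions~\eqref{eq:hyp} hold
by~\eqref{eq:tad}, since omitting the frozen modes changes $\varrho_a$ by
$O(1)$, and the other modes have $\omega_{ab}\ge1\ge T$. The coupling is now at
most $A\Lambda^{-\nu}$. We can therefore fix $n$ so that the remainder
in~\eqref{eq:taylor} is $O(\beta N^2/\Lambda)$.

The finitely many coefficients are estimated in the Appendix. The vacuum graphs
obey
\begin{equation}\label{eq:D1}
\cV_k(0)=\beta e_k+O\big(\beta N^2\Lambda^{C_k}e^{-\beta/2}\big)\,,
\end{equation}
with $e_k$ independent of $\beta$. The error is negligible because
$\beta\ge\Lambda^\nu$. The other graphs obey
\begin{equation}\label{eq:D2}
\big|[\cV'_k(\varphi)-\cV'_k(0)]-[\cV_k(\varphi)-\cV_k(0)]\big|
\lesssim\Lambda^\varepsilon\beta N^2/\Lambda_1+\cQ(\varphi)\,,
\end{equation}
where
\[
\cQ(\varphi)=N\int_0^\beta\!d\tau\int_{-\beta/2}^{\beta/2}\!ds\;
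\Lambda_1e^{-\Lambda_1|s|}\,\Tr\big(\varphi(\tau+s)-\varphi(\tau)\big)^2\,.
\]
The block has at most $4N^2$ real coordinates. By~\eqref{eq:sum}, the mean of
$\cQ$ is therefore $O(\beta N^2/\Lambda_1)$ under both $\rho$ and $\rho'$.

We now restore the original units, remembering that every graph carries at
least one factor $g/R$. We have found a constant $e_*$, independent of $T$ and
$\varphi$, such that $X=\cV'-\cV-\beta e_*$ satisfies
\begin{equation}\label{eq:X}
\EE_\rho\big[\,|X|\;\big|\,\cG\big]+\EE_{\rho'}\big[\,|X|\;\big|\,\cG\big]
\lesssim\beta N^2R^5\Lambda^{-1+\varepsilon}\,.
\end{equation}
The laws $\rho$ and $\rho'$ have densities proportional to $e^{-\cV}$ and
$e^{-\cV'}$ with respect to the same Gaussian measure $\rho_0$. By Jensen's
inequality,
\[
\EE_{\rho'}[X|\cG]\le
-\ln\frac{\int_\cG e^{-\cV'}d\rho_0}{\int_\cG e^{-\cV}d\rho_0}-\beta e_*
\le\EE_\rho[X|\cG]\,.
\]
Dropping the restriction to $\cG$ changes the logarithm by $O(1/\Lambda)$. The
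two ideal gas terms differ by a constant, up to
$O(N^2\Lambda^4Te^{-\beta\Lambda})$. Hence $\cF_{\Lambda'}-\cF_\Lambda$ equals a
constant independent of $T$, up to $O(N^2R^5\Lambda^{-1+\varepsilon})$.

For $T\le1$, conditions~\eqref{eq:cond} hold with the same $R$,
by~\eqref{eq:apriori}. We may thus let $T\to0$ and subtract. The constant
cancels, leaving
\begin{equation}\label{eq:cauchy}
|F_{\Lambda'}-F_\Lambda|\lesssim N^2R^5\Lambda^{-1+\varepsilon}\,.
\end{equation}

\subsubsection{The continuum limit}

For $T\le A$, \eqref{eq:apriori} allows us to take $R$ of order $\Lambda^\nu$,
with $\nu$ arbitrarily small. Summing~\eqref{eq:cauchy} over dyadic cutoffs
proves the first bound in~\eqref{eq:A}.

For the second bound, it is then enough to consider one fixed cutoff. There the
counterterm is $O(g)$ and the matrices have size $O(N)$, so that $V\ge-CN^2$ and
$\langle V\rangle_0\le CN^2$. The ideal gas term is also $O(N^2)$, and
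\eqref{eq:bog} gives $|F_\Lambda|\lesssim N^2$.

The two relative entropies between $\rho(\cdot|\cG)$ and $\rho'(\cdot|\cG)$ add
up to $\EE_\rho[X|\cG]-\EE_{\rho'}[X|\cG]$. By~\eqref{eq:X} and Pinsker's
inequality, the total variation distance between $\rho$ and $\rho'$ is
$O(\Lambda^{-1/2+\varepsilon})$ at fixed $N$ and $T$. This is summable over
dyadic cutoffs. Since any fixed block eventually lies inside $\Phi_{\le r}$, its
law converges.

The function $e^{-\beta F_\Lambda}$ is the Laplace transform of the counting
measure of the excitation energies, and it converges for every $\beta>0$. By
the continuity theorem for Laplace transforms, the $k$-th energy has a limit
${\cal E}_k\in[0,\infty]$, and $e^{-\beta F}=\sum_ke^{-\beta{\cal E}_k}$.

To see that ${\cal E}_k<\infty$, consider $q=\Phi_{00}$. Its law in the ground
state $\Psi$ is at most $e^{-\beta F_\Lambda}$ times its thermal law, which is
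absolutely continuous and converges in total variation. If we cut the line into
$2k+1$ intervals of equal ground state probability, their lengths are therefore
bounded below uniformly in $\Lambda$. Choose $k+1$ disjointly supported,
uniformly Lipschitz functions $f$, each equal to $1$ on one of the alternate
intervals. The states $f(q)\Psi$ have bounded excitation energies
$\langle f'^2\rangle/(2N\langle f^2\rangle)$, so the min-max principle bounds
${\cal E}_k$. This completes the proof of~(A).

\subsection{The thermodynamic limit}

Apply~\eqref{eq:taylor} in case (i), and subtract its limit as $T\to0$, which
exists by~\eqref{eq:D1}. For $T\le A$ we get
\begin{equation}\label{eq:FL}
F_\Lambda=\sum_{k\le n}g^kF_{\Lambda,k}+O\big(N^2\Lambda^5g^{n+1}\big)\,.
\end{equation}
Take $n\ge6/\varepsilon$. By~\eqref{eq:A} and~\eqref{eq:FL}, the polynomial
$\sum_{k\le n}g^k(F_{\Lambda',k}-F_{\Lambda,k})$ is
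$O(N^2\Lambda^{-1+\varepsilon})$ on the interval $0\le g\le\Lambda^{-\varepsilon}$.
All norms on polynomials of degree at most $n$ are equivalent, so its $k$-th
coefficient is $O(N^2\Lambda^{-1+(k+1)\varepsilon})$. As $\varepsilon$ is
arbitrary, the limits $F_k$ exist, and
\begin{equation}\label{eq:Fk}
|F_k-F_{\Lambda,k}|\lesssim N^2\Lambda^{-1+\varepsilon}\,,\qquad|F_k|\lesssim N^2\,.
\end{equation}

It suffices to prove~\eqref{eq:B} for small $g$. Choose $\Lambda=g^{-2(n+1)}$,
use~\eqref{eq:FL} at order $11(n+1)$, and apply \eqref{eq:A} and~\eqref{eq:Fk}
with $\varepsilon=\frac12$. Every error is then $O(N^2g^{n+1})$.

At fixed $\Lambda$, a vacuum graph of genus $\gamma$ is $N^{2-2\gamma}$ times a
Riemann sum of a continuous function, with one variable $x\in[0,\Lambda^2]$ per
face. The counterterms are Riemann sums as well. Thus $F_{\Lambda,k}/N^2$
converges to the sum of the planar integrals. By~\eqref{eq:Fk}, the limits in
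$N$ and $\Lambda$ commute, which proves~(B).

The first two coefficients are those of~\cite{FS}. In our notation,
$F_{\Lambda,0}=-T\sum_{a,b}\ell(\beta\omega_{ab})$ and
\begin{equation}\label{eq:F1}
F_{\Lambda,1}=N\sum_a\Big[\frac{n_a^2}2+\Big(\varrho_a-\varrho_0-\frac\kappa2\Big)n_a\Big]
+\frac1{16N}\sum_a\frac{1}{\omega_{aa}^2\sinh^2(\beta\omega_{aa}/2)}\,.
\end{equation}
Let $\mu=\sqrt{m^2+x_a}$. In the limit, $n_a\to2T\ell(\beta\mu)$ and
$\varrho_a-\varrho_0\to m-\mu$. Restoring $m$, and for $\kappa=0$, we find
\begin{align}
f_0&=-2T\int_m^\infty\mu\,(\mu^2-m^2)\,\ell(\beta\mu)\,d\mu\,,\nonumber\\
f_1&=4\int_m^\infty\mu\,\big[T^2\ell(\beta\mu)^2-T(\mu-m)\,\ell(\beta\mu)\big]\,d\mu\,.
\label{eq:f01}
\end{align}
Expanding $\ell$ in exponentials gives $\int_0^\infty u^3\ell\,du=6\zeta(5)$,
$\int_0^\infty u^2\ell\,du=2\zeta(4)$ and
\[
\int_0^\infty u\,\ell^2\,du=\sum_{p,q\ge1}\frac1{pq(p+q)^2}=\frac{\zeta(4)}2\,.
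\]
Hence, as $m\to0$,
\begin{equation}\label{eq:massless}
f_0\to-12\zeta(5)\,T^5\,,\qquad f_1\to-6\zeta(4)\,T^4\,.
\end{equation}

\subsection{High temperatures at arbitrary coupling}\label{sec:high}

We fix $g>0$ and $\kappa$, and let $1\le T\le\Lambda$. Constants may now depend
on $g$. We expand around the free field $Z$ of mass $M=\sqrt T$, compensating
with $\delta_1\to\delta_1+(M^2-1)/g$.

Take $M$ as the unit of mass, and then divide the field by $\sqrt M$. This
gives case (i) of section~\ref{sec:bounds}, with $\Theta=M$, temperature $M$,
coupling $g$, and both counterterms divided by $M^2$. In terms of the original
quantities, with a superscript indicating the mass,
\[
\eta_a=M^{-2}\Big[\varrho_a^{(M)}-\varrho_0+n_a^{(M)}-\frac\kappa2-\frac{M^2-1}{2g}\Big]\,.
\]
As in~\eqref{eq:tad}, $|\varrho_a^{(M)}-\varrho_0|\le\sqrt{M^2+x_a}$ and
$n_a^{(M)}\lesssim TL$, so~\eqref{eq:hyp} holds.

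In the original units, \eqref{eq:gauss} and~\eqref{eq:apriori} say the
following. The block of $Z$ with $x_a\le R^2$ is $\prec R^{1/2}$ whenever
$R\ge T$. The component of $y=\Phi-Z$ at the level $x_a\sim M^24^j$ is
$\prec M2^{-j/2}$.

In particular, for $\Lambda\ge T^{17/16}$ and small $\nu$,
conditions~\eqref{eq:cond} hold with $R$ of order $T\Lambda^\nu$.
Summing~\eqref{eq:cauchy}, we find
\begin{equation}\label{eq:h1}
F-F_\Lambda\prec N^2T^5/\Lambda\,.
\end{equation}
From now on we set $\Lambda=T^{17/16}$.

Let $\cB(M,T)=\cF_0+\langle V\rangle_0$, computed with the splitting
$H_\Lambda=H_0+V$ in which $H_0$ has mass $M$. The $j$-th component of $y$ has
rank at most $2NM^24^j$, and $M2^j\lesssim\Lambda$. Thus the trace norm of $y$ is
$\prec N(\Lambda M)^{3/2}$. Since $Z$ and $y$ are $\prec\Lambda^{1/2}$, it
follows that $V(Z+y)-V(Z)\prec N^2\Lambda^3M^{3/2}$. Now~\eqref{eq:bog} gives
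\begin{equation}\label{eq:h2}
\cF_\Lambda(T)-\cB(\sqrt T,T)\prec N^2\Lambda^3T^{3/4}\,,\qquad
\cF_\Lambda(0)-\cB(1,0)\prec N^2\Lambda^3\,.
\end{equation}
The second bound comes from the same argument with $M=1$ and $T\to0$.

Next we lower the mass in $\cB$ from $\sqrt T$ to $1$. In
$\partial\cB/\partial M^2$, the derivative of $\cF_0$ cancels the explicit
dependence of $V$ on $M$. Only the variation of the propagators remains, so
\[
\frac{\partial\cB}{\partial M^2}\prec
\Lambda\sum_{a,b}\big(\omega_{ab}^{-3}+T\omega_{ab}^{-4}\big)\prec N^2\Lambda^2\,.
\]
The total change is $\prec N^2\Lambda^2T$. Finally,
\[
\cB(1,T)-\cB(1,0)=F_{\Lambda,0}+gF_{\Lambda,1}+\tfrac12g^2\delta_2N\sum_an_a\,,
\]
and the last term is $\prec N^2T^3$.

It remains to evaluate the two sums. Up to terms exponentially small in
$\beta\Lambda=T^{1/16}$, comparison of monotone sums with integrals gives
\[
n_a=2T\ell(\beta\mu)+O\big(T\mu^{-2}e^{-\beta\mu/2}\big)\,,\qquad
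\varrho_a-\varrho_0=-\mu+O(1+\mu^2/\Lambda)\,.
\]
The non-planar term in~\eqref{eq:F1} is $\prec T^2$. In the remaining sums, over
$a$ or over $a+b$, the error of the Riemann approximation is at most $1/N$ times
the total variation of the integrand. With the integrals that led
to~\eqref{eq:massless}, we obtain
\[
F_{\Lambda,0}+12\zeta(5)N^2T^5\prec N^2T^3\,,\qquad
F_{\Lambda,1}+6\zeta(4)N^2T^4\prec N^2\big(T^3+T^5/\Lambda\big)\,.
\]
The largest errors are those of \eqref{eq:h1} and~\eqref{eq:h2}, namely
$T^5/\Lambda=\Lambda^3T^{3/4}=T^{63/16}$. Substituting $N=\theta/4$ and
$g=\lambda/(48\pi)$ gives~\eqref{eq:high}, which proves~(C).

\section{Conclusions}\label{sec:concl}

The self-dual GW model in $2+1$ dimensions exists at every coupling, mass and
temperature, with the temperature-independent mass counterterm
of~\eqref{eq:S}. Its spectrum is discrete and its partition function is finite.
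In this sense the finite-volume interpretation of~\cite{FS} holds
non-perturbatively. In particular, $F$ is analytic in $T>0$, so there is no
thermal phase transition at finite $\theta$.

The extensive parameter is $\theta^2$. The bound $|F|\lesssim\theta^2$ holds at
every coupling. By (B) and (C) it is attained at weak coupling, and also at any
coupling if the temperature is high enough. Comparing~\eqref{eq:high} with a
planar gas, whose free energy density is of order $T^3$, gives an effective
area of order $\theta^2T^2$. This is the area of the region where the harmonic
potential is below $T^2$.

Two questions remain open. We have not treated $\Omega\ne1$, where the kinetic
term does not commute with the truncations. Also, we have not proved that
$F/\theta^2$ converges as $\theta\to\infty$ at fixed $\lambda$ and $T$. What
follows from (A) and (B) is that its limit points are finite and all have the
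same planar expansion, so they differ by less than any power of $\lambda$.

\section*{Appendix}

\subsection*{Gaussian estimates}

We prove~\eqref{eq:gauss}. All the fields involved are stationary in $\tau$ as
well as in $t$, so we may work at one point $z$.

Let $d_j=2+2N4^j$. We write $X\prec_j\alpha$ if
$\|X\|_{qd_j}\le C(qL)^C\alpha$ for all $q\ge1$. These bounds are stable under
products. They imply $X\prec_i\alpha$ for $i\le j$, and also $X\prec\alpha$.

\paragraph{Concentration.}
Shifting the noise by a unit vector $f$ of $L^2$ shifts $Z$ by $\sqrt{2/N}\,h$,
where $h=\Theta^{-1/2}Gf$. The Hilbert--Schmidt norm dominates the operator
norm, so~\eqref{eq:G} gives
\begin{equation}\label{eq:h}
\|h_l(z)\|\lesssim2^{-l}\sqrt{\frac{2^l+T}\Theta}\lesssim2^{-l/2}\,,\qquad
\Big(\int\|h_l\|^2dz\Big)^{1/2}\lesssim\frac{4^{-l}}{\sqrt\Theta}\,.
\end{equation}
Let $X=X_{\le j}$ be a Hermitian polynomial functional of $Z$, and let
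$\partial_h$ denote the derivative along $h$. Then
\begin{equation}\label{eq:conc}
\sup_h\|\partial_hX\|\prec_j\alpha\quad\Longrightarrow\quad
X-\EE X\prec_j2^j\alpha\,.
\end{equation}
To prove this, we use the Gaussian inequality
$\|u-\EE u\|_{L^p}\le C\sqrt p\,\|\,|\nabla u|\,\|_{L^p}$, valid for
$p\ge2$~\cite{Pisier}. Apply it to $u=\langle\psi,X\psi\rangle$ with $p=qd_j$,
and note that $\sqrt{p/N}\lesssim\sqrt q\,2^j$. The operator norm is at most
twice the maximum over a $\frac14$-net of unit vectors $\psi$. There is such a
net with at most $9^{2d_j}$ points, so the maximum costs only a factor
$9^{2d_j/p}\le81$.

\paragraph{Splitting of the field.}
Put $Z^{(i)}=\sum_{l\ge i}Z_l$, and build $W$, $\cW$ and $Y$ from it with the
same $\delta_1$. We prove~\eqref{eq:gauss} for each $Z^{(i)}$, in the sense of
$\prec_i$, at all levels $j\ge i$. For $Y$ we also cover $j<i$. The case $i=0$
is the desired result.

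We drop the label $i$. For $j\ge i$ we write $Z=\chi+Z'$, with $Z'=Z^{(j)}$; here
primes mark objects built from $Z'$. Only shifts $h$ of levels $l\ge j$ affect
these objects. Once an estimate is proved for every $i$, it holds for the
primed objects with $\prec_j$.

\paragraph{The field $Z$.}
By \eqref{eq:h} and~\eqref{eq:conc}, $Z_l\prec_l\sqrt{(2^l+T)/\Theta}$. Summing
over levels gives the first bound, and also $\chi\prec_i2^{j/2}$.

\paragraph{The field $W$.}
We have $(W-W')_{\le j}=(\chi^2+\chi Z'+Z'\chi)_{\le j}\prec_i2^j$. The mean
$\EE W'_{\le j}=\eta_{\le j}-\EE\chi^2$ has norm $O(L^C2^j)$. Finally,
\[
\|\partial_hW'_{\le j}\|\le2\sum_{l\ge j}\|h_l\|\,\|Z'_{\le l}\|\prec_j1\,,
\]
uniformly in $h$. By~\eqref{eq:conc}, $W_{\le j}\prec_i2^j$, and hence
$w_j\prec_i2^j$.

\paragraph{The field $Y$.}
We have $\partial_hY'=G\cW'h$, which we estimate with \eqref{eq:G}
and~\eqref{eq:P1} at level $k$. A level $l<k$ of $h$ contributes
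$\prec_j4^{-k}2^k2^{-l/2}$. For $l\ge k$ we use the Cauchy--Schwarz inequality,
the second bound in~\eqref{eq:h} and $\int k_k^2\lesssim\Theta2^{-k}$:
\[
k_k*(w'_l\|h_l\|)\lesssim(k_k^2*w_l'^2)^{1/2}\,\Theta^{-1/2}4^{-l}
\prec_j2^{-k/2-l}\,.
\]
Consequently,
\begin{equation}\label{eq:dY}
\sup_h\|(\partial_hY')_k\|\prec_j
\begin{cases}2^{-k}\,,&k\ge j\,,\\2^{-k/2-j}\,,&k\le j\,.\end{cases}
\end{equation}
Since $Y'$ is odd in $Z'$, its mean vanishes. Thus~\eqref{eq:conc} gives
$Y'_k\prec_j2^{-k/2}$ for $k\le j$. On the other hand,
$Y-Y'=G(\cW'\chi+Z'\chi^2+\chi Z'\chi+\chi^2Z'+\chi^3)$, so that
\eqref{eq:P1} and~\eqref{eq:P2} imply
\begin{equation}\label{eq:YY}
(Y-Y')_k\prec_i2^{j/2-k}\qquad(k\ge j)\,.
\end{equation}
Taking $k=j$ gives $Y_j\prec_i2^{-j/2}$ for $j\ge i$. The levels below $i$ are
covered by the bound on $Y'$ with $j=i$.

\paragraph{The field $\cW Y$.}
The field $\cW'Y'$ is also odd. Its derivative consists of $\cW'\partial_hY'$
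and of the six products of $h$, $Z'$ and $Y'$. After truncation at level $j$,
the former is $\prec_j1$ by \eqref{eq:P1} and~\eqref{eq:dY}. The latter are
$\prec_j1$ by~\eqref{eq:P2}, because $h$ has levels $l\ge j$. Hence
$(\cW'Y')_{\le j}\prec_j2^j$.

It remains to bound $\cW'(Y-Y')+(\cW-\cW')Y$, truncated at level $j$. The first
term is $\prec_i2^j$ by~\eqref{eq:P1}, using~\eqref{eq:YY} for the levels
$k\ge j$ and the bounds on $Y$ and $Y'$ for $k<j$. The second consists of
products of $\chi,Z',Y$ and of $\chi,\chi,Y$. These are $\prec_i2^j$
by~\eqref{eq:P2} and $\chi\prec_i2^{j/2}$. This proves~\eqref{eq:gauss}.

\subsection*{Diagrammatics}

We prove \eqref{eq:D1} and~\eqref{eq:D2}, in the rescaled units of
section~\ref{sec:cutoff}. A line with indices $a,b$ carries $N^{-1}C_{ab}$,
where
\[
C_{ab}(\tau)=\sum_{n\in\mathbb Z}\frac{e^{-\omega_{ab}|\tau+n\beta|}}{2\omega_{ab}}
\]
for the integrated modes, and $C_{ab}=0$ for the frozen ones. Every
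non-vanishing line has $\omega_{ab}\ge1$.

\paragraph{Vacuum graphs.}
Fix the time of one vertex, which gives a factor $\beta$, and unfold the lines
of a spanning tree onto the real axis. Each remaining line carries a winding
number $n$. The term with no winding defines $\beta e_k$. Any other term has a
cycle of total length at least $\beta$, so half of the exponential decay
supplies a factor $e^{-\beta/2}$. The other half makes the integrals and the
winding sums converge. The index sums and the counterterms give at most
$N^2\Lambda^{C_k}$. This proves~\eqref{eq:D1}, also in case (i).

\paragraph{Subtractions.}
From now on the graphs are connected and have external legs $\varphi$. We first
add the contractions of adjacent legs of a quartic vertex to the $\delta_1$
vertex. This produces a two-leg vertex $g(\eta_a+\eta_b)$.

We then add two kinds of subgraph to the $\delta_2$ vertex. The first is the
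planar sunset, with both outer legs in the same face. The second is the planar
tadpole with exactly one $\eta$ vertex on its loop. Distinct subgraphs of these
kinds share no vertex in a connected graph with external legs. The result is a
two-leg vertex $-g^2\Sigma_{ab}$, where
\begin{gather*}
\Sigma_{ab}(\tau)=S_{ab}(\tau)+(t_a+t_b-\delta_2)\,\delta(\tau)\,,\\
S_{ab}=\frac1{N^2}\sum_{c,d}C_{ac}C_{cd}C_{db}\,,\qquad
t_a=\frac1N\sum_c(\eta_a+\eta_c)\int_0^\beta C_{ac}^2\,d\tau\,.
\end{gather*}
The remaining graphs have quartic, $\eta$ and $\Sigma$ vertices, and contain
none of the subgraphs just absorbed.

Let $(a,b)$ have level $j$, and let $|\tau|$ denote the distance on the circle.
With a small constant $c_0>0$,
\begin{equation}\label{eq:line}
C_{ab}(\tau)\lesssim2^{-j}e^{-c_02^j|\tau|},\quad|\eta_a+\eta_b|\lesssim2^j,\quad
\int|\Sigma_{ab}|\,e^{c_02^j|\tau|}d\tau\lesssim L\,.
\end{equation}
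For the last bound, internal indices of levels $l\ge l'$ contribute
$O(2^{l'-l})$ to the sunset, and each level contributes $O(1)$ to $t_a$. A
$\Sigma$ vertex can therefore be convolved with an adjacent line and treated as
local, at the cost of a factor $L$.

\paragraph{Variation of the vertices.}
Let $\Delta$ denote the difference between the two cutoffs. The shell of new
indices has $O(N\Lambda_1^2)$ elements, and directly from the definition,
\begin{equation}\label{eq:deta}
|\Delta\eta_a|\lesssim4^j/\Lambda_1\,.
\end{equation}

In $\Delta S_{ab}$ one internal index lies in the shell. The terms in which the
other has level $l$ add up to $O(2^le^{-\Lambda_1|\tau|})$. Thus
$0\le\Delta S_{ab}\lesssim\Lambda_1e^{-\Lambda_1|\tau|}$. Now compare
$\int\Delta S_{ab}$ with the variation of the first sum in~\eqref{eq:ct}. In
each of them, the levels $l\le j$ contribute $O(2^j/\Lambda_1)$. For $l>j$,
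replacing $a,b$ by $0$ and $\beta$ by $\infty$ changes a contribution
$O(2^l/\Lambda_1)$ by a relative amount $O(4^{j-l})$. The difference is therefore
$O(2^j/\Lambda_1)$.

Similarly, compare $\Delta t_a$ with half the variation of the second sum
in~\eqref{eq:ct}. The shell terms differ by $O(2^j/\Lambda_1)$. The term
containing $\Delta\eta_a$ has the same bound, by~\eqref{eq:deta}. In the terms
containing $\Delta\eta_c$, a level $l$ contributes $O(2^l/\Lambda_1)$, and for
$l>j$ the comparison again gains a factor $4^{j-l}$. Altogether,
\begin{equation}\label{eq:dsig}
\Delta\Sigma_{ab}=\Big[\Delta S_{ab}-\delta(\tau)\int\Delta S_{ab}\Big]
+O(2^j/\Lambda_1)\,\delta(\tau)\,.
\end{equation}
Since $|\partial_\tau C_{ab}|\lesssim e^{-c_02^j|\tau|}$, the convolution
$\Delta\Sigma_{ab}*C_{ab}$ obeys the bound~\eqref{eq:line} for $C_{ab}$ with an
extra factor $2^j/\Lambda_1$. By~\eqref{eq:deta}, varying an $\eta$ vertex gains
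the same factor.

\paragraph{Power counting.}
Consider a graph with at least one line, and assign a level $j_f$ to each face.
A face touched by external legs has all its indices at level $0$. The level
$j_e\ge1$ of a line is the larger of the levels on its two sides.

In particular, no line has external legs in the faces on both sides. When the
times and the indices of the other faces are fixed, each face with external
legs is therefore a trace of matrices $\varphi$ and diagonal matrices. We bound
it by $2N$ times the product of their operator norms.

For $j\ge1$, let $\Gamma$ run over the connected components of the set of lines
of level at least $j$. Choose a spanning tree that also spans every $\Gamma$, by
selecting lines in order of decreasing level. We integrate the times along this
tree, using~\eqref{eq:line}, H\"older's inequality and $\varphi\prec1$. The
powers of $N$ combine to at most $CN^2$, and the amplitude is
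\begin{equation}\label{eq:pc}
\prec\beta N^2\prod_{\rm faces}4^{j_f}\prod_{\rm lines}2^{-j_e}
\prod_{\rm tree}2^{-j_e}\prod_{\eta\ {\rm vertices}}2^{j_v}
=\beta N^2\prod_{j\ge1}\prod_\Gamma2^{\deg\Gamma}\,.
\end{equation}
Here $\deg\Gamma=2n_F-n_I-(n_V-1)+n_\eta$. The numbers $n_V$, $n_I$ and $n_\eta$
count the vertices, lines and $\eta$ vertices of $\Gamma$, and $n_F\ge1$ counts
its faces of level at least $j$.

As a ribbon graph, let $\Gamma$ have genus $\gamma$, order $k$ in $g$, $B$
further faces, and $n_E$ legs not paired within $\Gamma$. The full graph is
connected and has external legs, and all vertices have even valence. Hence
$B\ge1$ and $n_E\ge2$. Euler's formula $n_V-n_I+n_F+B=2-2\gamma$ gives
\[
\deg\Gamma=5-4\gamma-2B-k-\tfrac12n_E\le2-k\,,
\]
with equality only for $\gamma=0$, $B=1$ and $n_E=2$.

A component with $k=1$ and $n_F\ge1$ would be a planar tadpole. One with $k=2$
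and degree zero would be a planar sunset, or a planar tadpole with one
insertion. All of these have been absorbed, so $\deg\Gamma\le-1$ in every case.
Thus~\eqref{eq:pc} is at most $\beta N^22^{-j_{\max}}$, where $j_{\max}$ is the
highest level in the graph.

\paragraph{Difference of the two cutoffs.}
Each term in the variation of an amplitude has either a face in the shell or
one varied two-leg vertex. In the first case $2^{-j_{\max}}\lesssim1/\Lambda_1$.
In the second there is an extra factor of at most $2^{j_{\max}}/\Lambda_1$. The
sum over levels costs a power of $L$, so the variation is
$\prec\beta N^2/\Lambda_1$.

The graphs without lines are single vertices. The quartic one does not depend
on the cutoff. The $\eta$ vertex varies by $\prec\beta N^2/\Lambda_1$,
by~\eqref{eq:deta}. For the $\Sigma$ vertex, the last term of~\eqref{eq:dsig}
obeys the same bound. The bracket in~\eqref{eq:dsig} gives a constant times
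\[
N\sum_{a,b}\int d\tau\,ds\;\Delta S_{ab}(s)\,
|\varphi_{ab}(\tau+s)-\varphi_{ab}(\tau)|^2\lesssim\cQ(\varphi)\,.
\]
This proves~\eqref{eq:D2}.

\begin{thebibliography}{99}
\bibitem{DN} M.~R.~Douglas and N.~A.~Nekrasov, Rev.\ Mod.\ Phys.\ {\bf 73} (2001) 977.
\bibitem{MSV} S.~Minwalla, M.~Van Raamsdonk and N.~Seiberg, JHEP {\bf 02} (2000) 020.
\bibitem{GW} H.~Grosse and R.~Wulkenhaar, JHEP {\bf 12} (2003) 019;
Commun.\ Math.\ Phys.\ {\bf 256} (2005) 305.
\bibitem{planar} H.~Grosse and R.~Wulkenhaar, Commun.\ Math.\ Phys.\ {\bf 329} (2014) 1069;
E.~Panzer and R.~Wulkenhaar, Commun.\ Math.\ Phys.\ {\bf 374} (2020) 1935;
H.~Grosse, A.~Hock and R.~Wulkenhaar, JHEP {\bf 01} (2020) 081.
\bibitem{Wang} Z.~Wang, Ann.\ Henri Poincar\'e {\bf 19} (2018) 2435.
\bibitem{SWW} C.~Song, H.~Weber and R.~Wulkenhaar, \emph{Stochastic quantization of
$\lambda\phi^4_2$-theory in 2-d Moyal space}, arXiv:2502.02355.
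\bibitem{WW} Z.~Wang and S.~Wan, \emph{Renormalization of orientable non-commutative
complex $\Phi^6_3$ model}, arXiv:0710.2652.
\bibitem{GV} H.~Grosse and F.~Vignes-Tourneret, \emph{Quantum field theory on the
degenerate Moyal space}, arXiv:0803.1035.
\bibitem{FS} C.~D.~Fosco and G.~A.~Silva, \emph{Noncommutative real scalar field theory
in $2+1$ dimensions at finite temperature}, arXiv:0710.3836.
\bibitem{DFT} A.~Deya, R.~Fukuizumi and L.~Thomann, \emph{On the parabolic $\Phi^4_3$
model for the harmonic oscillator II: global existence and invariant measures},
arXiv:2609.12026.
\bibitem{CHP} A.~Chandra, M.~Hairer and M.~Peev, \emph{Noncommutative regularity
structures}, arXiv:2509.07948.
\bibitem{DPD} G.~Da Prato and A.~Debussche, Ann.\ Probab.\ {\bf 31} (2003) 1900.
\bibitem{MW} A.~Moinat and H.~Weber, Commun.\ Pure Appl.\ Math.\ {\bf 73} (2020) 2519.
\bibitem{LOTT} P.~Linares, F.~Otto, M.~Tempelmayr and P.~Tsatsoulis, \emph{A diagram-free
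approach to the stochastic estimates in regularity structures}, arXiv:2112.10739.
\bibitem{EKY} L.~Erd\H{o}s, A.~Knowles and H.-T.~Yau, Ann.\ Henri Poincar\'e {\bf 14} (2013) 1837.
\bibitem{Ben} G.~Benfatto et al., Commun.\ Math.\ Phys.\ {\bf 71} (1980) 95.
\bibitem{Riv} V.~Rivasseau, \emph{From Perturbative to Constructive Renormalization},
Princeton University Press (1991).
\bibitem{DPZ} G.~Da Prato and J.~Zabczyk, \emph{Ergodicity for Infinite Dimensional
Systems}, Cambridge University Press (1996); M.~Hairer, A.~M.~Stuart and J.~Voss,
Ann.\ Appl.\ Probab.\ {\bf 17} (2007) 1657.
\bibitem{Pisier} G.~Pisier, \emph{Probabilistic methods in the geometry of Banach spaces},
Lecture Notes in Math.\ {\bf 1206} (1986) 167.
\end{thebibliography}

\end{document}
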